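\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf q.e.d.}\par\medskip}

\title{\sc The Maxwell Equations with Rough Conductors\\[4pt]
\large A resistance criterion for regular decomposition and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Contents}

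Let $S\subset\R^3$ be a bounded weak Lipschitz domain and $K\subset\overline S$
a compact set. We regard $K$ as a perfect conductor and the rest of
$\partial S$ as a magnetic wall. With bounded, symmetric, uniformly positive
definite matrix fields $\eps,\mu$, the time-harmonic Maxwell problem reads
formally
\begin{gather*}
\rot E+i\omega\mu H=J,\qquad \rot H-i\omega\eps E=F\quad\text{in }S\setminus K,\\
n\times E=0\ \text{ on }K,\qquad n\times H=0\ \text{ on }\partial S\setminus K .
\end{gather*}
The choice $K=\overline\Gamma_1\subset\partial S$ gives the mixed boundary
conditions studied by Kuhn \cite{Ku}, now with no assumption on the interface.
The choice $K=\overline S\setminus\Omega$, with $S$ a large ball, gives a cavity
$\Omega$, which may be any bounded open set. Screens and antennas inside $S$
are included as well.

Let $R(S)$ be the space of $L^2$ fields with $\rot E\in L^2$. Let $H^1_K(S)$
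and $R_K(S)$ be the closures, in $H^1(S)$ and $R(S)$, of the smooth functions
and fields that vanish near $K$. Let $X_\eps(S,K)$ consist of those
$E\in R_K(S)$ for which $\varphi\mapsto\langle\eps E,\nabla\varphi\rangle$ is
bounded on $H^1_K(S)$ in the $L^2$ norm; this expresses $\dv\eps E\in L^2$
together with the condition on the magnetic wall. The solution theory rests on
the compactness of the embedding
\begin{equation}\label{comp}
X_\eps(S,K)\hookrightarrow L^2(S)^3 .
\end{equation}
A finer property is the \emph{regular decomposition}
\begin{equation}\label{reg}
R_K(S)=H^1_K(S)^3+\nabla H^1_K(S).
\end{equation}
It implies compactness, provides vector potentials in $H^1$, and shows that
the non-$H^1$ singularities of electric fields are gradients.

\medskip
We determine all sets $K$ for which \eqref{reg} holds. First discard the part
of $K$ that has capacity zero; this changes none of the spaces. Take an $h$-net
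of $K$ and join neighbouring points by unit resistors. Call $K$
\emph{conducting} if, for some $\zeta<1$ and all small $r\ge h$, the effective
resistance between two points at distance at most $r$ is at most
\[
C\,(r/h)^{\zeta},
\]
where only the part of the network within distance $\lambda r$ is used
(Definition \ref{cond}). A straight wire has exponent $1$ and just fails. Our
main result, Theorem \ref{main}, says:
\begin{quote}
\emph{The decomposition \eqref{reg} holds if and only if $K$ is conducting.
This is the case if and only if nearby points of $K$ are joined by a local unit
current inside $K$ whose inductance is at most a constant times their
distance.}
\end{quote}
The criterion is scalar and does not involve $S$. In particular it decides, for
every bounded open $\Omega\subset\R^3$, whether
$H_0(\rot,\Omega)=H^1_0(\Omega)^3+\nabla H^1_0(\Omega)$.

For conducting sets we obtain the compactness of \eqref{comp} and, when $S$ is
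simply connected, the dimension of the space of Dirichlet--Neumann fields. For
self-similar continua, compactness is \emph{equivalent} to the resistance
criterion (Theorem \ref{self}). Thus Maxwell's equations have a Fredholm theory
when the conductor is a Sierpi\'nski gasket, a Sierpi\'nski carpet or a Menger
sponge. For the Vicsek set and the Koch curve compactness fails, and these sets
impose no boundary condition at all on the electric field, although their
capacity is positive.

We do not characterise the compactness of \eqref{comp} for every $K$. Outside
the self-similar class, Theorems \ref{suff} and \ref{nec} give a sufficient and
a necessary condition. The proofs use $H^2\subset C^{1/2}$ and are confined to
three dimensions.

\subsection{History}

For a perfectly conducting boundary, compactness on nonsmooth domains was first
proved by Weck \cite{We}. Weber \cite{Wb} treated domains with a cone property
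and Picard \cite{Pi} weak Lipschitz domains. Witsch \cite{Wi} and Picard, Weck
and Witsch \cite{PWW} admitted certain cusps. A recent account of Picard's
theorem is \cite{LSW}.

Mixed conditions were treated by Jochmann \cite{Jo} and by Fernandes and Gilardi
\cite{FG}. Kuhn \cite{Ku} dealt with differential forms in any dimension. His
compactness theorem requires a smooth boundary and a regular interface, and he
also counted the Dirichlet--Neumann fields of rank one. Gol'dshtein, Mitrea and
Mitrea \cite{GMM} and Bauer, Pauly and Schomburg \cite{BPS} reached weak
Lipschitz boundaries with weak Lipschitz interfaces.

Decompositions such as \eqref{reg} go back to Birman and Solomyak \cite{BS}, who
later included screens \cite{BS2}. They underlie the preconditioner of Hiptmair
and Xu \cite{HX}; see \cite{HP} for a survey. These works give sufficient
conditions, expressed by charts or model singularities. We know of no earlier
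necessary and sufficient condition. Acoustic scattering by fractal screens is
treated in \cite{CH}. For Maxwell's equations we know of no earlier compactness
theorem covering the Sierpi\'nski gasket, a shape long used for antennas
\cite{Pu}.

Several of our tools are borrowed. The link between Maxwell compactness and the
extension of $H^2$ functions appears in \cite{Wb,BS,Wi}. Estimating a Whitney
extension by maximal functions follows Calder\'on \cite{Ca} and Shvartsman
\cite{Sh}. Passing from a H\"older embedding to geometry is related to Koskela
\cite{Ko}, and the gain in the exponent is in the spirit of Keith and Zhong
\cite{KZ}. Submultiplicativity of resistances is familiar from analysis on
fractals \cite{BB,KuZ}. The obstruction in Theorem \ref{nec} is a relative of
Whitney's nonconstant function on a connected set of critical points \cite{Wh}.

\subsection{Approach}

Chapter \ref{prep} introduces a discrete energy on $K$ and shows that a
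resistance bound $o(r/h)$ improves itself to a power less than one.

Chapter \ref{dec} contains the main theorem. A field vanishing near $K$ can be
written as $G-\nabla p$, with $G=\nabla p$ near $K$. The decomposition
\eqref{reg} then amounts to extending the pair $(p,G)$ from $K$ to an $H^2$
function. To prove necessity we apply this to $e^{ip}$. The boundedness of this
function allows us to localise, and duality then produces currents. Mollifying
the currents bounds the resistances. To prove sufficiency we apply the
resistance bound to Taylor remainders of $p$. The inequality $\zeta<1$ is
exactly what makes the resulting recursion contract in $L^s$ for some $s<2$.

Chapter \ref{emb} treats compactness, Chapter \ref{fields} the
Dirichlet--Neumann fields, and Chapter \ref{ex} examples.

\section{Preparation}\label{prep}
\subsection{Notation}

$B(z,r)$ is the open ball, $B_r=B(0,r)$, and
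$K_\delta=\{x:\dist(x,K)\le\delta\}$. We write $\|\cdot\|$ for the $L^2$ norm
and $A_rf(z)$ for the mean of $f$ over $B(z,r)$. Spaces written without a domain
refer to $\R^3$. Functions are real unless stated otherwise. The relation
$a\lesssim b$ means $a\le Cb$, with $C$ independent of the functions, points and
scales involved.

Weak Lipschitz means that near each boundary point a bi-Lipschitz chart maps
$S$ to a half cube. On such a domain the theorems of Rellich and Poincar\'e
hold, and there is a bounded extension operator $H^2(S)\to H^2$ by Jones
\cite{Jn}. The inequalities of Sobolev and Morrey give
\begin{equation}\label{sob}
\|\nabla W\|_{L^6}\lesssim\|\nabla^2W\|,\qquad
|W(x)-W(y)|\lesssim|x-y|^{1/2}\|\nabla^2W\|\qquad(W\in H^2).
\end{equation}

\subsection{The spaces $H^1_K$ and $R_K$}

A compact set has positive Newtonian capacity exactly when it carries a
probability measure belonging to $H^{-1}$. Let $K^*$ be the set of $x\in K$ such
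that $K\cap B(x,r)$ has positive capacity for all $r>0$. We call $K$
\emph{essential} if $K=K^*\ne\emptyset$. The set $K\setminus K^*$ has capacity
zero, so $K^*$ is essential or empty.

\begin{lemma}\label{spaces}
\begin{enumerate}
\item[i)] A continuous $u\in H^1$ vanishing on $K$ lies in $H^1_K$. If $K$ is
essential, every continuous $u\in H^1_K$ vanishes on $K$.
\item[ii)] There are bounded linear extension operators $H^1(S)\to H^1$ and
$R(S)\to R$ which map $H^1_K(S)$ into $H^1_K$ and $R_K(S)$ into $R_K$. If
$u\in H^1$ and $u|_S\in H^1_K(S)$, then $u\in H^1_K$.
\item[iii)] Replacing $K$ by $K^*$ changes neither $H^1_K(S)$ nor $R_K(S)$.
\end{enumerate}
\end{lemma}
\pf i) Approximate $u$ by $(|u|-\tau)_+\operatorname{sgn}u$, cut off and mollify.
Conversely, a measure on $K$ that belongs to $H^{-1}$ annihilates $H^1_K$, and
there are such probability measures arbitrarily close to each point of $K$.

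ii) Use a partition of unity and reflect evenly in the charts, treating fields
as $1$-forms. The reflections fix $\partial S$. Hence a smooth function or field
vanishing near $K$ receives an extension vanishing near $K$, which can be
mollified. For the last assertion subtract the extension of $u|_S$. The
difference vanishes on $S$. Translating it in the charts shows that it is a
limit of functions vanishing near $\overline S$.

iii) If $\Psi\in C_c^\infty(\R^3\setminus K^*)$, then $K\cap\supp\Psi$ has
capacity zero. Choose smooth $\chi_n\to0$ in $H^1$, each equal to $1$ near this
set. Then $(1-\chi_n)\Psi\to\Psi$ in $H^1$. \qed

\subsection{Geometric conditions}

For $u\in C(K)$ let $\osc_h(u,z)$ be the oscillation of $u$ on $K\cap B(z,h)$,
or $0$ if this set is empty. Put
\[
\EE_h(u,A)=h^{-3}\int_A\osc_h(u,z)^2\,dz,\qquad \EE_h(u)=\EE_h(u,\R^3).
\]
This is a version of the energy of the resistor network described above which
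does not depend on the choice of a net.

\begin{defi}\label{cond}
$K$ is \emph{conducting} if there are $\zeta\in(0,1)$, $\lambda\ge1$ and
$r_0,C>0$ such that
\begin{equation}\label{C}
\osc_r(u,z)^2\le C\,(r/h)^\zeta\,\EE_h\bigl(u,B(z,\lambda r)\bigr)
\end{equation}
for all $u\in C(K)$, $z\in\R^3$ and $0<h\le r\le r_0$.
\end{defi}

Since oscillations increase with the ball,
\begin{equation}\label{mono}
\EE_h(u,A)\le(h'/h)^3\EE_{h'}(u,A)\quad(h\le h'),\qquad
\osc_h(u,z)^2\lesssim\EE_{2h}\bigl(u,B(z,h)\bigr).
\end{equation}
If $\osc_r(u,z)^2\le a\,\EE_h(u,B(z,\lambda r))$ for all $z$, then Fubini's
theorem gives
\begin{equation}\label{fub}
\EE_r\bigl(u,B(z,\rho)\bigr)\le5\lambda^3a\,\EE_h\bigl(u,B(z,\rho+\lambda r)\bigr).
\end{equation}

\begin{lemma}\label{improve}
Let $\lambda\ge1$, $r_0>0$ and $\liminf_{t\to\infty}a(t)/t=0$. Suppose that
\[
\osc_r(u,z)^2\le a(t)\,\EE_{r/t}\bigl(u,B(z,\lambda r)\bigr)
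\]
for all $u$, $z$, $r\le r_0$ and $t\ge2$. Then $K$ is conducting.
\end{lemma}
\pf Fix $t>2$ with $5\lambda^3a(t)\le t/2$. Repeated use of \eqref{fub} yields
\[
\osc_r(u,z)^2\le(t/2)^k\,\EE_{rt^{-k}}\bigl(u,B(z,2\lambda r)\bigr)\qquad(k\ge1).
\]
Choose $k$ with $rt^{-k}\le h\le rt^{1-k}$ and apply \eqref{mono}. This is
\eqref{C} with $\zeta=1-\log2/\log t$. \qed

Let $K'$ be compact. A map $f:K'\to K$ is a \emph{$\lambda$-copy at scale $r$}
if
\[
\lambda^{-1}r|a-b|\le|f(a)-f(b)|\le\lambda r|a-b|\qquad(a,b\in K').
\]

\begin{lemma}\label{copy}
For such a map, $\EE_\delta(u\circ f)\le C(\lambda)\,\EE_{4\lambda r\delta}(u,A)$,
where $A$ is the $\lambda r\delta$-neighbourhood of $f(K')$.
\end{lemma}
\pf Let $\{a_i\}$ be a maximal $\delta$-separated subset of $K'$. Then
\[
\EE_\delta(u\circ f)\lesssim\sum_i\osc_{3\delta}(u\circ f,a_i)^2
\le\sum_i\osc_{3\lambda r\delta}(u,f(a_i))^2 .
\]
The $i$th term is at most $\osc_{4\lambda r\delta}(u,w)^2$ for every
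$w\in B(f(a_i),\lambda r\delta)$, and these balls have bounded overlap. \qed

\subsection{Smoothing and currents}

Fix a radial mollifier $\eta_\delta$ supported in $B_\delta$, and a Borel map
$\nu$ sending each point to a nearest point of $K$. For $u\in C(K)$ put
$U_\delta=\eta_\delta*(u\circ\nu)$. If $w\in K_\delta$, then $\nu$ maps
$B(w,\delta)$ into $B(w,4\delta)$. Therefore
\begin{equation}\label{smooth}
|U_\delta-u\circ\nu|+\delta|\nabla U_\delta|+\delta^2|\nabla^2U_\delta|
\lesssim\osc_{4\delta}(u,\cdot)\quad\text{on }K_\delta .
\end{equation}
Let $\chi_\delta$ be a smooth cutoff supported in $K_\delta$, equal to $1$ near
$K$, with $|\nabla\chi_\delta|\lesssim1/\delta$. Then
$G_\delta=\chi_\delta\nabla U_\delta$ equals $\nabla U_\delta$ near $K$, and
\begin{equation}\label{Gd}
\delta^{-2}\|G_\delta\|^2+\|\nabla G_\delta\|^2\lesssim\delta^{-1}\EE_{4\delta}(u).
\end{equation}

A \emph{current from $x$ to $y$} is a compactly supported $j\in(H^{-1})^3$ with
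\[
\langle j,\nabla P\rangle=P(y)-P(x)\qquad(P\in C_c^\infty).
\]
Its \emph{inductance} is
\[
L(j)=\sup\{\langle j,G\rangle^2: G\in(C_c^\infty)^3,\ \|\nabla G\|\le1\}
=\int|\hat j(\xi)|^2|\xi|^{-2}\,d\xi .
\]
By Plancherel's theorem, $j_\delta=\eta_\delta*j$ satisfies
\begin{equation}\label{planch}
\sup_{\delta>0}\delta^2\|j_\delta\|^2
+\int_0^\infty\delta^2\|j_\delta\|^2\,\frac{d\delta}{\delta}\lesssim L(j).
\end{equation}

\section{The regular decomposition}\label{dec}

\begin{theorem}\label{main}
Let $K\subset\overline S$ be essential. The following are equivalent.
\begin{enumerate}
\item[i)] $R_K(S)=H^1_K(S)^3+\nabla H^1_K(S)$, and the two components can be
chosen by bounded linear operators.
\item[ii)] $R_K(S)\subset H^1(S)^3+\nabla H^1_K(S)$.
\item[iii)] There are $\lambda\ge1$ and $r_0>0$ such that for all $x,y\in K$
with $0<|x-y|\le r_0$ there is a current $j$ from $x$ to $y$ with
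\[
\supp j\subset K\cap\overline B(x,\lambda|x-y|),\qquad L(j)\le\lambda|x-y| .
\]
\item[iv)] $K$ is conducting.
\end{enumerate}
\end{theorem}

By Lemma \ref{spaces}, an arbitrary compact $K$ of positive capacity satisfies
\eqref{reg} exactly when $K^*$ is conducting. The implication
i)$\Rightarrow$ii) is trivial. We prove the other three in turn.

\subsection{From the decomposition to currents}

Assume ii). In the next two lemmas $K'=\rho^{-1}(K-z)$ with $z\in K$ and
$0<\rho\le1$. The constants do not depend on $z$ and $\rho$.

\begin{lemma}\label{ext}
Let $P_0\in C_c^\infty$. Let $p\in H^1$ and $G\in(H^1)^3$ be continuous, with
$p=P_0$ and $G=\nabla P_0$ on $K'$. Then there is $W\in H^2$ with
\[
W=P_0\ \text{ on }K',\qquad\|\nabla^2W\|\lesssim\|G\|_{H^1}+\|p\|_{H^1}.
\]
\end{lemma}
\pf Consider first $K$ itself. By Lemma \ref{spaces}, the field
\[
E=G-\nabla p=(G-\nabla P_0)-\nabla(p-P_0)
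\]
restricts to an element of $R_K(S)$. By ii) and the closed graph theorem,
$E=\Phi+\nabla\varphi$ on $S$, where $\varphi\in H^1_K(S)$ and
\[
\|\Phi\|_{H^1(S)}+\|\varphi\|_{H^1(S)}\lesssim\|G\|_{H^1}+\|p\|_{H^1}.
\]
Now $\nabla(p+\varphi)=G-\Phi$, so $p+\varphi\in H^2(S)$. Let $W\in H^2$ be its
extension. Then $W-P_0$ is continuous and its restriction lies in $H^1_K(S)$.
Hence it vanishes on $K$.

After dilation to $K'$ the estimate reads
\[
\|\nabla^2W\|\lesssim\|\nabla G\|+\rho\|G\|+\rho\|\nabla p\|+\rho^2\|p\|,
\]
which implies the claim. \qed

The lemma extends to complex functions by linearity. We now localise it and
remove the term $\|p\|_{H^1}$.

\begin{lemma}\label{gauge}
There is $c\in(0,1)$ with the following property. If $P\in C_c^\infty$ and
$G\in(C_c^\infty)^3$ satisfy $G=\nabla P$ near $K'\cap\overline B_2$, then
\[
|P(y)-P(0)|\le\pi\|G\|_{H^1}\qquad(y\in K',\ |y|\le c).
\]
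\end{lemma}
\pf By homogeneity it suffices to show that $\|G\|_{H^1}\le1$ implies
$|P(y)-P(0)|\le\pi$. Put $w=e^{iP}$ and
\[
b(t)=\inf\{\|\nabla^2W\|: W\in H^2,\ W=w\text{ on }K'\cap B_t\}\qquad(1\le t\le2).
\]
This function is finite and nondecreasing. We bound $b(1)$ by a constant.

Let $1\le t<t'\le2$, let $W$ be admissible for $b(t')$, and put
$\beta=\|\nabla^2W\|$. Fix a smooth function $T$ with $T(s)=s$ on $[-1,1]$ and
$T'$ compactly supported. Set
\[
v=T(\operatorname{Re}W)+iT(\operatorname{Im}W).
\]
Then $v$ is bounded and continuous, and $v=w$ on $K'\cap B_{t'}$.

The function $g(s)=\int_0^sT'^2$ is bounded. Let $\theta\ge0$ be a fixed cutoff
equal to $1$ on $B_2$, and let $W_1$ be the real or imaginary part of $W$. By
\eqref{sob},
\[
\int\theta\,T'(W_1)^2|\nabla W_1|^2
=-\int g(W_1)\,(\theta\Delta W_1+\nabla\theta\cdot\nabla W_1)\lesssim\beta .
\]
Thus $\|\nabla v\|_{L^2(B_2)}\lesssim\beta^{1/2}$. Also
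$\|\nabla v\|_{L^6}\lesssim\beta$, so H\"older's inequality gives
\[
\|\nabla v\|_{L^3(B_2)}\lesssim\beta^{3/4}.
\]

Take $\chi\in C_c^\infty(B_{t'})$ equal to $1$ on $B_t$, with
$|\nabla^k\chi|\lesssim(t'-t)^{-k}$ for $k\le2$. Put
\[
P_0=\chi w,\qquad p=\chi v,\qquad G_0=v\,(i\chi G+\nabla\chi).
\]
On $K'$ we have $p=P_0$ and $G_0=\nabla P_0$. Since $\|G\|_{L^6}\lesssim1$,
\[
\|p\|_{H^1}+\|G_0\|_{H^1}\lesssim(t'-t)^{-2}(1+\beta^{3/4}).
\]
Lemma \ref{ext} and Young's inequality give
\[
b(t)\le C(t'-t)^{-2}\bigl(1+b(t')^{3/4}\bigr)\le\tfrac12b(t')+C'(t'-t)^{-8}.
\]
Iterate along $t_k=2-\tau^k$, where $\frac12<\tau^8<1$. Since $b$ is bounded,
we obtain $b(1)\lesssim1$.

By \eqref{sob}, $|e^{iP(y)}-e^{iP(0)}|\le C_0|y|^{1/2}$ on $K'\cap B_1$. Choose
$c$ with $C_0c^{1/2}<2$. The same estimate applies to $sP$ for every
$s\in[0,1]$. So for $|y|\le c$ the number $s|P(y)-P(0)|$ never equals $\pi$, and
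the claim follows. \qed

\noindent{\bf Proof} of ii)$\Rightarrow$iii). Let $x,y\in K$ with
$0<|x-y|\le c$. Take $z=x$, $\rho=|x-y|/c$ and $y'=(y-x)/\rho$. Consider the
fields $\nabla P+\Psi$, where $P\in C_c^\infty$ and $\Psi$ is smooth with
compact support disjoint from $K'\cap\overline B_2$. By Lemma \ref{gauge},
\[
\nabla P+\Psi\longmapsto P(y')-P(0)
\]
is a well-defined functional of norm at most $\pi$ for the $H^1$ norm. Its
Hahn--Banach extension $j'$ is a current from $0$ to $y'$ supported in
$K'\cap\overline B_2$. A cutoff and Sobolev's inequality give $L(j')\lesssim1$.

Define $\langle j,G\rangle=\langle j',\rho\,G(x+\rho\,\cdot)\rangle$. Then $j$ is
a current from $x$ to $y$ supported in $K\cap\overline B(x,2\rho)$, and
$L(j)=\rho L(j')\lesssim|x-y|$. \qed

\subsection{From currents to resistances}

\noindent{\bf Proof} of iii)$\Rightarrow$iv). Let $r\le r_0/2$, let
$x,y\in K\cap B(z,r)$ be distinct, and let $j$ be the current from iii). Thus
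$L(j)\lesssim r$. Put $\lambda_1=2\lambda+2$. For $u\in C(K)$ and $8\delta\le r$,
\[
(\eta_\delta*U_\delta)(y)-(\eta_\delta*U_\delta)(x)=\int j_\delta\cdot\nabla U_\delta .
\]
The field $j_\delta$ is supported in $K_\delta\cap B(z,\lambda_1r)$. Moreover
$|\eta_\delta*U_\delta(x)-u(x)|\le\osc_{4\delta}(u,x)$, and likewise at $y$.
Hence \eqref{smooth} and \eqref{mono} yield
\begin{equation}\label{flow}
|u(x)-u(y)|^2\lesssim\bigl(1+\delta\|j_\delta\|^2\bigr)\,
\EE_{8\delta}\bigl(u,B(z,\lambda_1r)\bigr).
\end{equation}
The supremum in \eqref{planch} now gives the borderline estimate
\begin{equation}\label{border}
\osc_r(u,z)^2\lesssim(r/h)\,\EE_h\bigl(u,B(z,\lambda_1r)\bigr)\qquad(h\le r\le r_0/2).
\end{equation}

The integral in \eqref{planch} improves this. Let $h=r/t$ with $t\ge2$. There is
$h'=8\delta\in[h,\sqrt t\,h]$ with $\delta^2\|j_\delta\|^2\lesssim r/\log t$.
Apply \eqref{flow} with this $\delta$. Then pass from $h'$ to $h$ by
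\eqref{border} and \eqref{fub}:
\begin{align*}
|u(x)-u(y)|^2
&\lesssim\Bigl(1+\frac{r}{h'\log t}\Bigr)\frac{h'}{h}\,
 \EE_h\bigl(u,B(z,2\lambda_1r)\bigr)\\
&\le\Bigl(\sqrt t+\frac t{\log t}\Bigr)\EE_h\bigl(u,B(z,2\lambda_1r)\bigr).
\end{align*}
The last bound does not depend on $x,y$. Lemma \ref{improve} applies. \qed

\subsection{From resistances to the decomposition}

Assume \eqref{C}. Since $\zeta<1$, we can fix $s$ with
\begin{equation}\label{s}
\frac6{4-\zeta}<s<2 .
\end{equation}
Let $p$ and $G$ be Schwartz functions with $G=\nabla p$ near $K$. Define the
scaled Taylor remainder
\[
e_r(z)=r^{-2}\osc_r\bigl(p-\ell_{z,r},z\bigr),\qquad \ell_{z,r}(x)=A_rG(z)\cdot x .
\]

\begin{lemma}\label{taylor}
For $r\le r_0$ we have $e_r^s\lesssim A_{7\lambda r}\bigl(|\nabla G|^s\bigr)$.
\end{lemma}
\pf We first pass from squares to $s$th powers in \eqref{C}. Let $h\le r$ and
\[
I=h^{-3}\int_{B(z,2\lambda r)}\osc_h(u,w)^s\,dw .
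\]
For $w\in B(z,\lambda r)$, averaging over $B(w,h/2)$ gives
$\osc_{h/2}(u,w)^s\lesssim I$. Therefore
$\EE_{h/2}(u,B(z,\lambda r))\lesssim I^{(2-s)/s}I=I^{2/s}$, and \eqref{C} gives
\begin{equation}\label{Cs}
\osc_r(u,z)^s\lesssim(r/h)^{\zeta s/2}\,I .
\end{equation}

Apply this with $u=p-\ell_{z,r}$ and $h=r/t$. We have
\[
\osc_h(u,w)\le h^2e_h(w)+2h\,|A_hG(w)-A_rG(z)| .
\]
By the inequalities of Jensen and Poincar\'e, the mean of
$|A_hG(w)-A_rG(z)|^s$ over $w\in B(z,2\lambda r)$ is at most
$Cr^sA_{3\lambda r}g(z)$, where $g=|\nabla G|^s$. Thus
\[
e_r^s\le C\,t^{\,3+\zeta s/2-2s}\,A_{2\lambda r}\bigl(e_{r/t}^s\bigr)
+C_t\,A_{3\lambda r}\,g ,
\]
with $C$ independent of $t$. The exponent of $t$ is negative by \eqref{s}. Fix
$t\ge2$ so that the first coefficient is at most $\frac12$.

The functions $e_h$, $h\le r_0$, are uniformly bounded, by Taylor's theorem and
because $G=\nabla p$ near $K$. We may therefore iterate indefinitely:
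\[
e_r^s\le C_t\sum_{k\ge0}2^{-k}
A_{2\lambda r}A_{2\lambda r/t}\cdots A_{2\lambda r/t^{k-1}}A_{3\lambda r/t^k}\,g .
\]
Each product of averages is convolution with a probability density that is
supported in $\overline B_{7\lambda r}$ and bounded by $Cr^{-3}$. This proves the
lemma. \qed

\noindent{\bf Proof} of iv)$\Rightarrow$i). By Lemma \ref{spaces} ii) and
density, it suffices to decompose $E\in C_c^\infty(\R^3\setminus K)^3$ in $\R^3$,
linearly and with a bound by $\|E\|_R$. Put
\[
G=(1-\Delta)^{-1}(E+\rot\rot E),\qquad p=(1-\Delta)^{-1}\dv E .
\]
These are Schwartz functions with
\[
E=G-\nabla p,\qquad\|G\|_{H^1}+\|p\|_{H^1}\lesssim\|E\|_R .
\]
In particular $G=\nabla p$ near $K$.

Cover $K$ by finitely many balls of radius $r_0$ centred on $K$. On the part of
$K$ in each ball, the oscillation of $p$ is at most $C\|G\|_{H^1}$ by Lemma
\ref{taylor}. Each such part carries a probability measure in $H^{-1}$, and the
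mean of $p$ for this measure is at most $C\|p\|_{H^1}$. Hence
\begin{equation}\label{sup}
\max_K|p|\lesssim\|E\|_R .
\end{equation}

Take a Whitney decomposition of $\R^3\setminus K$ into cubes $Q$ of side $l_Q$,
with the usual partition of unity $\varphi_Q$ \cite[Chapter VI]{St}. Let
$x_Q\in K$ be nearest to $Q$, and let $G_Q$ be the mean of $G$ over $Q$. Fix
$C_1$ such that for $x\in Q$ the ball $B(x,C_1l_Q)$ contains $Q'$ and $x_{Q'}$
whenever $Q'$ meets $Q$. Call $Q$ small if $C_1l_Q\le r_0$. Define $P=p$ on $K$,
and off $K$
\[
P=\sum_{Q\text{ small}}\varphi_QT_Q,\qquad T_Q(x)=p(x_Q)+G_Q\cdot(x-x_Q).
\]
Near $K$ we have $G=\nabla p$. So Taylor's theorem gives
\[
|\nabla^k(P-p)|\le C_E\dist(\cdot,K)^{2-k}\qquad(k=0,1,2)
\]
off $K$, with a constant depending on $E$. It follows that $P$ is a compactly
supported $C^{1,1}$ function, that $P=p$ and $\nabla P=G$ on $K$, and that
$\nabla^2P=\nabla G$ almost everywhere on $K$.

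We estimate $\nabla^2P$ off $K$. Let $x\in Q$, and suppose that all cubes $Q'$
meeting $Q$ are small. Put $r=C_1l_Q$ and $\bar G=A_rG(x)$. Then
\begin{align*}
T_Q(x)-T_{Q'}(x)={}&(p-\ell_{x,r})(x_Q)-(p-\ell_{x,r})(x_{Q'})\\
&+(G_Q-\bar G)\cdot(x-x_Q)-(G_{Q'}-\bar G)\cdot(x-x_{Q'}),
\end{align*}
and $|G_{Q'}-\bar G|\lesssim rA_r|\nabla G|(x)$. Near $x$ we have
$P-T_Q=\sum_{Q'}\varphi_{Q'}(T_{Q'}-T_Q)$. Thus Lemma \ref{taylor} yields
\[
|\nabla^2P(x)|\lesssim e_r(x)+A_r|\nabla G|(x)
\lesssim\bigl(M(|\nabla G|^s)(x)\bigr)^{1/s},
\]
where $M$ is the Hardy--Littlewood maximal operator. As $s<2$, the right side
has $L^2$ norm at most $C\|\nabla G\|$.

The remaining cubes that meet $\supp P$ have sides comparable to $r_0$. On them
$|\nabla^2P|\lesssim\|E\|_R$ by \eqref{sup}. Since $P$ is supported in a fixed
ball, we conclude that $\|P\|_{H^2}\lesssim\|E\|_R$. Finally,
\[
E=(G-\nabla P)+\nabla(P-p).
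\]
Both $G-\nabla P$ and $P-p$ are continuous and vanish on $K$, so they lie in
$H^1_K$. They depend linearly on $E$. This completes the proof of Theorem
\ref{main}. \qed

\section{The compact embedding}\label{emb}

\begin{theorem}\label{suff}
If $K$ is essential and conducting, then \eqref{comp} is compact for every
$\eps$.
\end{theorem}
\pf Let $E_n$ be bounded in $X_\eps(S,K)$. Write $E_n=\Phi_n+\nabla\varphi_n$ as
in Theorem \ref{main} i). By Rellich's theorem we may assume that $\Phi_n$ and
$\varphi_n$ converge in $L^2(S)$. Then
\[
\langle\eps(E_n-E_m),E_n-E_m\rangle
\lesssim\|\Phi_n-\Phi_m\|+\|\varphi_n-\varphi_m\|\longrightarrow0 .
\]
\qed

By the usual Hilbert space argument \cite{PWW,Ku}, the range of $\rot$ on
$R_K(S)$ is then closed, the nonzero spectrum of the Maxwell operator is
discrete, and the Fredholm alternative holds for $\omega\ne0$.

We turn to necessity. Call $p\in C(K)$ \emph{critical} if it is the uniform
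limit of functions $u_n\in C(K)$ such that
\[
\EE_{h_n}(u_n)\le Ch_n\quad\text{for some sequence }h_n\to0 .
\]
The Dirichlet--Neumann fields are the elements of
\[
\HH_\eps=\{E\in R_K(S):\rot E=0,\ \eps E\perp\nabla H^1_K(S)\}.
\]

\begin{theorem}\label{nec}
Let $K$ be essential and connected. If \eqref{comp} is compact for
$\eps=\mathrm{id}$, then every critical function is constant.
\end{theorem}
\pf A measure on $K$ belonging to $H^{-1}$ acts on $H^1(S)$ through any $H^1$
extension, and it annihilates $H^1_K(S)$, by Lemma \ref{spaces}. In particular
Poincar\'e's inequality holds on $H^1_K(S)$, and $\nabla H^1_K(S)$ is closed.

By compactness, $\HH=\HH_{\rm id}$ has finite dimension. Let $\Pi$ be the
orthogonal projection of $L^2(S)^3$ onto $\nabla H^1(S)$. The space
\[
\mathcal N=\{q\in H^1(S):\nabla q\in\Pi\HH\}
\]
has finite dimension and contains the constants.

Let $p$ be critical and $F\in C^\infty(\R)$. Form the functions $U_\delta$ and
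$G_\delta$ of \eqref{smooth} and \eqref{Gd} from $F\circ u_n$, with
$\delta=h_n/4$, and call them $P_n$ and $G_n$. Then $P_n\to F\circ p$ uniformly
on $K$. By \eqref{Gd}, $G_n\to0$ in $L^2$ and weakly in $H^1$.

The field $G_n-\nabla P_n$ vanishes near $K$. Decompose it orthogonally in
$L^2(S)^3$:
\[
G_n-\nabla P_n=\nabla\varphi_n+H_n+E_n,\qquad \varphi_n\in H^1_K(S),\quad H_n\in\HH,
\]
where $E_n\in R_K(S)$ is orthogonal to $\nabla H^1_K(S)$ and to $\HH$. On this
orthogonal complement, compactness gives $\|E\|\lesssim\|\rot E\|$. As
$\rot E_n=\rot G_n\rightharpoonup0$, the sequence $E_n$ is relatively compact in
$L^2$, and each limit point lies in $\HH\cap\HH^\perp$. Hence $E_n\to0$.

Applying $\Pi$, we get $\nabla(P_n+\varphi_n)+\Pi H_n\to0$. So the $H^1(S)$
distance from $P_n+\varphi_n$ to $\mathcal N$ tends to zero. Consequently
\begin{equation}\label{annih}
\int F\circ p\;d\sigma=0
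\end{equation}
for every signed measure $\sigma\in H^{-1}$ on $K$ that annihilates $\mathcal N$.

If $p$ is not constant, $p(K)$ is an interval. Choose $1+\dim\mathcal N$
disjoint closed subintervals $I_i$ of positive length. Since $K$ is essential,
each $p^{-1}(I_i)$ carries a probability measure $\sigma_i\in H^{-1}$. Some
nontrivial combination $\sum c_i\sigma_i$ annihilates $\mathcal N$. Taking
$F=c_i$ on $I_i$ in \eqref{annih} gives $\sum c_i^2=0$, a contradiction. \qed

For self-similar sets the two conditions meet.

\begin{defi}\label{chain}
$K$ is \emph{self-similar with chains} if there is $\lambda\ge1$ with the
following property. Whenever $x,y\in K$ and $0<|x-y|\le r\le\diam K$, there are
$\lambda$-copies $f_1,\dots,f_n:K\to K$ at scale $r$, with $n\le\lambda$, such
that $x\in f_1(K)$, $y\in f_n(K)$ and $f_i(K)\cap f_{i+1}(K)\neq\emptyset$ for
all $i<n$.
\end{defi}

The resistance of the whole set at mesh size $h$ is
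\[
\varrho(h)=\sup\{(\max u-\min u)^2: u\in C(K),\ \EE_h(u)\le1\}.
\]
If $K$ is connected, it is finite, by \eqref{mono} and a finite chain of small
balls.

\begin{theorem}\label{self}
Let $K\subset\overline S$ be essential, connected and self-similar with chains.
The following are equivalent.
\begin{enumerate}
\item[i)] The embedding \eqref{comp} is compact for every $\eps$.
\item[ii)] Every critical function is constant.
\item[iii)] $\liminf_{h\to0}h\,\varrho(h)=0$.
\item[iv)] $K$ is conducting, that is, \eqref{reg} holds.
\end{enumerate}
\end{theorem}
\pf Theorems \ref{suff} and \ref{nec} give iv)$\Rightarrow$i)$\Rightarrow$ii).
Normalise $\diam K=1$.

iii)$\Rightarrow$iv). Let $r\le1/2$ and $t\ge2$. Join two points of
$K\cap B(z,r)$ by a chain at scale $2r$. Its members lie within distance
$C(\lambda)r$ of $z$. Apply the definition of $\varrho$ to each $u\circ f_i$, with
mesh size $\delta=1/(8\lambda t)$. Lemma \ref{copy} gives
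\[
\osc_r(u,z)^2\lesssim\varrho\Bigl(\frac1{8\lambda t}\Bigr)\,
\EE_{r/t}\bigl(u,B(z,\lambda'r)\bigr),
\]
with $\lambda'$ depending only on $\lambda$. Now use Lemma \ref{improve}.

ii)$\Rightarrow$iii). Suppose iii) fails. For each small $h$ there is $u$ with
$\max u-\min u=1$ and $\EE_h(u)\lesssim h$. Choose $x,y\in K$ that maximise
\[
\frac{|u(x)-u(y)|}{\max(h,|x-y|)^{1/4}} .
\]
Put $r=\max(h,|x-y|)$ and $m=|u(x)-u(y)|$. The maximum is at least $1$, so
$m\ge r^{1/4}$. In a chain from $x$ to $y$ at scale $r$ there is a copy $f$ for
which $v=(u\circ f)/m$ has oscillation at least $1/\lambda$. Put
$\delta=h/(4\lambda r)$. Maximality and Lemma \ref{copy} give
\[
|v(a)-v(b)|\le\max(h/r,\lambda|a-b|)^{1/4},\qquad
\EE_\delta(v)\lesssim h/m^2\lesssim\delta\,r^{1/2}.
\]
Suppose that $\delta\ge\delta_0>0$ along a sequence $h\to0$. Then $r\to0$, so
$\EE_{\delta_0}(v)\to0$ by \eqref{mono}. This contradicts
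$\varrho(\delta_0)<\infty$. Hence $\delta\to0$.

After subtracting constants, a subsequence of the functions $v$ converges
uniformly, by the Arzel\`a--Ascoli argument. Its limit is critical and not
constant. \qed

\section{The Dirichlet--Neumann fields}\label{fields}

\begin{theorem}\label{dim}
Let $S$ be simply connected, and let $K$ be essential and conducting. Then $K$
has a finite number $n$ of connected components, and $\dim\HH_\eps=n-1$.
\end{theorem}
\pf Two points in different components are separated by a relatively open and
closed subset of $K$. Its indicator function has $\EE_h=0$ for small $h$. By
\eqref{C} the points are at least $r_0$ apart. So $n$ is finite. Choose
$\psi_i\in C_c^\infty$ equal to $1$ near the $i$th component and to $0$ near the
others.

The space $\HH_\eps$ is isomorphic to the quotient of
$\{E\in R_K(S):\rot E=0\}$ by $\nabla H^1_K(S)$. Such a field is a gradient. By
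\eqref{reg} its class is represented by $\nabla P\in H^1_K(S)^3$, with
$P\in H^2(S)$. Extend $P$ to $H^2$. Then $\nabla P\in(H^1_K)^3$ by Lemma
\ref{spaces}. For the currents of Theorem \ref{main} iii) we obtain
\[
P(y)-P(x)=\langle j,\nabla P\rangle=0 .
\]
So $P$ has a constant value $c_i$ on the $i$th component, and
$P-\sum c_i\psi_i\in H^1_K$. Thus the fields $\nabla\psi_i$ span the quotient.
By Lemma \ref{spaces} i), $\sum c_i\nabla\psi_i$ lies in $\nabla H^1_K(S)$
exactly when all $c_i$ are equal. \qed

\section{Examples}\label{ex}

In every neighbourhood of each of its points, each set in this chapter has
Hausdorff dimension greater than one. By Frostman's lemma it is essential.

\subsection{Uniform domains and cusps}

A bounded domain $D\subset\R^k$ is uniform if any $x,y\in D$ are joined by a
curve of length at most $C|x-y|$ whose points $w$ satisfy
$C\dist(w,\partial D)\ge\min(|w-x|,|w-y|)$.

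\begin{theorem}\label{unif}
Suppose that near each of its points $K$ coincides with a bi-Lipschitz image of
the closure of a uniform domain in $\R^2$ or $\R^3$. Then $K$ is conducting.
\end{theorem}
\pf The condition is local, so consider one such image. Let $x,y$ be at distance
at most $2r$, and let $h=r/t$. If their distance is a small multiple of $h$, use
\eqref{mono}. Otherwise uniformity gives a chain of $O(\log t)$ consecutive
intersecting cubes in $D$, with sides between $ch$ and $Cr$. Their images stay
within $Cr$ of $x$ and lead from $B(x,h/2)$ to $B(y,h/2)$.

In a square or cubic grid of side at most $Ct$, the resistance between two
vertices is $O(\log t)$. So on the image of each cube the squared oscillation of
$u$ is at most $C\log t\;\EE_h(u,B(x,Cr))$. Lemma \ref{improve} applies with
$a(t)=C\log^3t$. \qed

This includes the weak Lipschitz partitions of \cite{BPS} in three dimensions.
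It also includes a conducting part $\Gamma_1$ bounded by a Koch snowflake.

On the other hand, let $K=\{(x_1,x_2,0):0\le x_1\le1,\ |x_2|\le x_1^2\}$. For
$u=\min(x_1/r,1)$ and $h=r^2$ we have $\osc_r(u,0)=1$ and $\EE_h(u)\lesssim h/r$.
Hence \eqref{reg} fails for this set, even when it lies in a flat part of
$\partial S$.

\subsection{The Sierpi\'nski sets}

For the fractals in this section and the next, two cells of the same generation
either meet or are separated by a fixed multiple of their size. These sets are
therefore self-similar with chains. So are their bi-Lipschitz images, which may
be placed on $\partial S$. By Lemma \ref{copy}, the existence of nonconstant
critical functions is a bi-Lipschitz invariant.

\begin{theorem}\label{sier}
Let $K\subset\overline S$ be a bi-Lipschitz image of the Sierpi\'nski gasket,
the Sierpi\'nski tetrahedron, the Sierpi\'nski carpet or the Menger sponge. Then
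\eqref{reg} holds and \eqref{comp} is compact.
\end{theorem}
\pf It suffices to verify ii) or iii) of Theorem \ref{self} for the standard
sets. In the $n$th graph of the gasket, the resistance between any two vertices
is $O((5/3)^n)$; for the tetrahedron it is $O((3/2)^n)$ \cite{Ki}. With side
length $1$ and $h=2^{2-n}$, the energy $\EE_h$ controls both the graph energy and
the squared oscillation on each cell. Hence $h\varrho(h)=O((5/6)^n)$ in both
cases.

For the carpet and the sponge, let $[a,b]\subset K$ be a segment. Subdivide it
into pieces of length about $h/4$. By \eqref{mono} and the Cauchy--Schwarz
inequality,
\[
h\,\frac{|u(a)-u(b)|^2}{|a-b|}\lesssim\EE_h\bigl(u,[a,b]+B_h\bigr)\qquad(h<|a-b|).
\]
So for a critical function $p$ the sums $\sum_i|p(a_i)-p(b_i)|^2/|a_i-b_i|$ over
finite families of disjoint segments in $K$ are uniformly bounded. Every edge of
every cell is a limit of pairwise disjoint parallel segments in $K$. Therefore
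$p$ has the same value at both ends of each edge. The edges of each generation
form a connected graph, and the vertices are dense. Thus $p$ is constant. \qed

\subsection{Invisible conductors}

\begin{theorem}\label{invis}
Let $K$ have measure zero. Suppose that for every $z\in K$ and every small $r$
there is $\psi\in C(K)$ with $0\le\psi\le1$, equal to $1$ on $K\cap B(z,r)$ and to
$0$ outside $B(z,Cr)$, such that
\begin{equation}\label{cut}
\EE_h(\psi)\le Ch/r\qquad(0<h\le r).
\end{equation}
Then $R_K(S)=R(S)$.
\end{theorem}
\pf The space $R_K(S)$ is closed and stable under multiplication by smooth
functions, and smooth fields are dense in $R(S)$. So it suffices to show that
$\nabla\varphi\in R_K(S)$ for $\varphi\in C_c^\infty$.

Take a maximal $r$-separated set $\{z_i\}\subset K$, with the corresponding
functions $\psi_i$. It has $O(r^{-3}|K_r|)$ points. Put
$u=\sum\varphi(z_i)\psi_i/\sum\psi_i$. Then $|u-\varphi|\lesssim r$ on $K$, and by
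bounded overlap
\[
\EE_h(u)\lesssim r^2\sum_i\EE_h(\psi_i)\lesssim h\,r^{-2}|K_r|\qquad(h\le r).
\]
With $\delta_k=2^{-k-2}r$ and the smoothings of $u$ from \eqref{smooth}, define
\[
V_n=\varphi+\chi_{\delta_0}(U_{\delta_0}-\varphi)
+\sum_{k=1}^n\chi_{\delta_k}(U_{\delta_k}-U_{\delta_{k-1}}).
\]
By \eqref{smooth},
\[
\|\nabla(V_n-\varphi)\|\lesssim|K_r|^{1/2}
+\sum_{k\ge0}\bigl(\delta_k\EE_{4\delta_k}(u)\bigr)^{1/2}\lesssim|K_r|^{1/2}.
\]
Near $K$ we have $V_n=U_{\delta_n}$, so $\nabla V_n-G_{\delta_n}\in R_K(S)$. By
\eqref{Gd}, $G_{\delta_n}\rightharpoonup0$ in $H^1$. Any weak limit point of
$\nabla V_n$ therefore lies in $R_K(S)$, at distance $O(|K_r|^{1/2})$ from
$\nabla\varphi$. Let $r\to0$. \qed

For the Koch curve, of dimension $d=\log4/\log3$, take $\psi$ piecewise linear
in the natural parameter. Then $\EE_h(\psi)\lesssim(h/r)^d$, which implies
\eqref{cut}.

The Vicsek set is a quasiconvex tree, built from the four corner squares and the
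central square of a $3\times3$ grid. Use cells of size about $r$. Put $\psi=1$ at
the corners of the cells meeting $B(z,r)$, and $\psi=0$ at all other corners. At
the centre of each cell take the mean of its corner values. Extend linearly along
the half-diagonals and constantly along the branches attached to them. Then
$\osc_h(\psi,\cdot)\lesssim h/r$, and this function is supported within $Ch$ of
boundedly many diagonals. So \eqref{cut} holds.

In both cases $\psi$ is a nonconstant critical function. By Theorem \ref{nec}
the embedding \eqref{comp} is not compact for $\eps=\mathrm{id}$, and by Theorem
\ref{invis} electric fields do not see the conductor.

\section*{Symbols}
\addcontentsline{toc}{section}{Symbols}
\begin{tabular}{llll}
$R(S)$, $R_K(S)$, $H^1_K(S)$, $X_\eps(S,K)$ & Section 1.1 &
$\osc_h$, $\EE_h$ & Section 2.3\\
$B(z,r)$, $K_\delta$, $A_r$ & Section 2.1 &
$U_\delta$, $G_\delta$, $\chi_\delta$, $L(j)$ & Section 2.4\\
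$K^*$ & Section 2.2 &
$\HH_\eps$, $\varrho(h)$ & Chapter 4
\end{tabular}

\end{document}
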